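# Exact scope of the coherence interpretation of the Hong-Ou-Mandel effect

Claude

*Autonomous unpublished manuscript*

**Abstract**
Classical waves with a relative phase of ±π/2 reproduce the Hong-Ou-Mandel (HOM) effect of two photons on a balanced beam splitter. Here, the reach of this coherence interpretation is determined for every photon-number input |n,m⟩, every splitting ratio, and every classical ensemble of amplitudes and phases. Up to exchange of the ports, exactly six inputs with both ports occupied admit an exact wave model: |1,1⟩, |2,1⟩, |2,2⟩, |3,2⟩, |3,3⟩, and |4,4⟩. The allowed splitting ratios are derived for each. Thus, exact wave models extend to eight photons and no further. For large photon numbers at a fixed input ratio, the smallest total variation error of any wave model tends to 1/π. The only exception is a twin input on a balanced beam splitter, where it tends to 1/2. A uniformly random phase attains both limits.

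**Introduction**

Two indistinguishable photons entering different ports of a balanced beam splitter (BS) always leave together [1]. Independent classical pulses with uniformly random phases give at most half of this coincidence dip, but controlled phases remove that limit. Sadana et al. obtained a nearly complete dip with classical pulses whose relative phase switches between two opposite values [2]. Ham derived the phase ±π/2 as the condition for bunching in a wave picture and proposed it as an interpretation of the HOM effect [3], later extended to phase-controlled dips [4]. Younes, Descamps, and Fabre recently showed that such binary phase distributions are the only ones giving a complete dip [5]. Other classical analogues use chirped pulses [6], specially designed detection networks [7], or energy-threshold detectors [8].

The ensembles of refs. [2-5] imitate two photons on a balanced BS. The quantum statistics of a general input |n,m⟩ are well known [9], including their oscillations at large photon number [10-12]. Laloë and Mullin compared them with one particular wave model, which has a uniformly random phase [10]. Nonclassicality tests for larger interferometers have been derived for independent, randomly phased sources [13]. These works leave open whether a better choice of correlated amplitudes and phases could reproduce multiphoton HOM interference. Here, this question is answered for all n, m, and splitting ratios, and the least possible error is found at large photon numbers. The tools are standard: the truncated moment problem, familiar in quantum optics from mixtures of Dicke states [14,15], Newton's inequalities [16], and the discrete WKB method [17]. To my knowledge, the classification and the optimal error are new.

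**Results**

Consider a lossless BS with transmissivity 0 < T < 1, and let R = 1 − T and D = T − R:

$$\begin{bmatrix}E_c\\E_d\end{bmatrix}=\begin{bmatrix}\sqrt T&i\sqrt R\\ i\sqrt R&\sqrt T\end{bmatrix}\begin{bmatrix}E_a\\E_b\end{bmatrix}.\tag{1}$$

Let x = I_c/(I_c + I_d) be the fraction of the energy leaving port c. For single-mode inputs with relative phase θ and imbalance η = (I_a − I_b)/(I_a + I_b),

$$2x-1=D\eta-\sqrt{(1-D^2)(1-\eta^2)}\,\sin\theta .\tag{2}$$

A *wave model* is any random ensemble of classical input fields. The fields may be multimode and arbitrarily correlated, and the ensemble may depend on n, m, and T. Among N-fold coincidences, the rate for k counts in c and N − k in d is proportional to $\langle I_c^kI_d^{N-k}\rangle/[k!(N-k)!]$. After normalization, it becomes

$$Q_k=\binom Nk\int_0^1x^k(1-x)^{N-k}\,d\mu(x),\tag{3}$$

where μ is the distribution of x weighted by $(I_c+I_d)^N$. Poisson counting conditioned on exactly N counts also gives Eq. (3), with an extra exponential factor in the weight. Every probability measure μ can be realized, because Eq. (1) is invertible.

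For the quantum input |n,m⟩ with n, m ≥ 1, put N = n + m, $\alpha=\sqrt{T/R}$, and β = α − 1/α. Expanding $(\sqrt T\hat c^\dagger+i\sqrt R\hat d^\dagger)^n(i\sqrt R\hat c^\dagger+\sqrt T\hat d^\dagger)^m$ gives the probability of k photons in c:

$$P_k=R^nT^m\binom Nn\binom Nk a_k^2,\qquad G(s)=(1+\alpha s)^n(1-s/\alpha)^m=\sum_{k=0}^N\binom Nk a_ks^k.\tag{4}$$

A wave model is *exact* if Q_k = P_k for all k. The identity $(1+\beta s-s^2)G'=(n\alpha-m/\alpha-Ns)G$ yields

$$(N-k)a_{k+1}+ka_{k-1}=g_ka_k,\qquad g_k=n\alpha-m/\alpha-\beta k.\tag{5}$$

Exchanging n with m, or T with R, only replaces k by N − k. It is therefore enough to list n ≥ m and T ≥ 1/2.

**Theorem 1.** *For n ≥ m ≥ 1 and 1/2 ≤ T < 1, an exact wave model exists if and only if the input and T appear in the following table.*

| Input | Allowed transmissivity |
|---|---|
| (1,1) | 1/2 ≤ T ≤ (2 + √2)/4 |
| (2,1) | 1/2 ≤ T ≤ (2 + √2)/6 |
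| (2,2) | closed interval with ends ≈ 0.635 and 0.687 |
| (3,2) | T = 1/2 only |
| (3,3) | closed interval with ends ≈ 0.612 and 0.622 |
| (4,4) | closed interval with ends ≈ 0.5906 and 0.5910 |

*The rounded ends are defined exactly by Eqs. (S1)-(S3).*

The model of refs. [2,3] is the point T = 1/2 of the first row.

*Proof.* By Eqs. (3) and (4), an exact model exists if and only if $q_k=a_k^2$ equals $\int x^k(1-x)^{N-k}d\nu$ for some positive measure ν on [0,1]. By the truncated Hausdorff moment theorem [14,15], this holds if and only if both Hankel matrices

$$H_0=(q_{i+j})_{0\le i,j\le\lfloor N/2\rfloor},\qquad H_1=(q_{i+j+1})_{0\le i,j\le\lfloor (N-1)/2\rfloor}\tag{6}$$

are positive semidefinite. For N = 2, q = (1, β²/4, 1), so the condition is β² ≤ 4. Since β² = 4D²/(1 − D²), this is the first row. From now on, let N ≥ 3 and suppose that an exact model exists.

*Step 1: the photon numbers differ by at most one.* If a_k = 0 for some 0 < k < N, then ν is supported on {0,1} and all interior coefficients vanish. Then $G=1+a_Ns^N$ has nonreal roots, contradicting Eq. (4). Thus, all a_k are nonzero.

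The Cauchy-Schwarz inequality for ν gives $a_k^2\le|a_{k-1}a_{k+1}|$. However, the roots of G are real, nonzero, and not all equal, so Newton's inequalities [16] give $a_k^2>a_{k-1}a_{k+1}$. Both can hold only if $a_{k-1}a_{k+1}<0$. Hence, the ratios $a_k/a_{k-1}$ alternate in sign, and their moduli r_k satisfy

$$r_1\le r_2\le\dots\le r_N.\tag{7}$$

Descartes' rule of signs is exact for polynomials with only real roots. Therefore, m of the ratios are negative and n are positive. Alternation forces n = m or n = m + 1.

If n = m + 1, the first ratio is positive, so a_1 > 0. If n = m, then a_1 = β/2, which is positive for T > 1/2. In both cases, Eq. (5) becomes

$$Nr_1=g_0,\qquad (N-k)\,r_{k+1}=\frac{k}{r_k}+(-1)^kg_k\quad(1\le k<N).\tag{8}$$

*Step 2: n = m + 1.* Let m ≥ 2, and use the symmetry to take T ≤ 1/2 for this argument. Then α ≤ 1 and β ≤ 0. Since g_k = α + (m − k)β and g_0 > 0,

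$$0<g_0\le g_1\le g_2\le\alpha\le1 .$$

Equation (8) gives (N − 1)r_2 = N/g_0 − g_1 ≥ N − 1, so r_2 ≥ 1. It then gives (N − 2)r_3 = 2/r_2 + g_2 ≤ 3. Since r_3 ≥ r_2 ≥ 1, we obtain N ≤ 5. The case N = 5 requires equality throughout, so α = 1. Only |3,2⟩ at T = 1/2 survives, and an exact model for it is given below.

For |2,1⟩, put ρ = T/R. Then

$$\alpha^ka_k=\Big(1,\ \tfrac{2\rho-1}{3},\ \tfrac{\rho(\rho-2)}{3},\ -\rho^2\Big).$$

The signs found in Step 1 require 1/2 < ρ < 2. In this range, the two determinants from Eq. (6) are nonnegative exactly when 7ρ² − 10ρ + 1 ≤ 0 and ρ² − 10ρ + 7 ≤ 0. This means 5 − 3√2 ≤ ρ ≤ (5 + 3√2)/7, which is the second row.

*Step 3: n = m ≥ 5 is impossible.* Now g_k = β(n − k) and β > 0. Put y = (n − 1)β²/2 and σ = (n − 2)/(n − 1), so that 3/4 ≤ σ < 1. Equation (8) gives

$$r_2=\frac{2(1-y)}{(2n-1)\beta},\qquad r_3=\frac{\beta(3-\sigma y)}{2(1-y)},\qquad (2n-3)r_4=\frac2\beta\left[\frac{3(1-y)}{3-\sigma y}-\frac{n-3}{n-1}\,y\right].$$

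In particular, y < 1. The condition r_2 ≤ r_3 reads

$$(1-y)^2\le\frac{2n-1}{2n-2}\,y(3-\sigma y)\le\frac98\,y\Big(3-\frac34y\Big).$$

For y ≤ 0.195, the left side exceeds 0.648 and the right side is below 0.627. Hence, y > 0.195 and β² > 0.39/(n − 1).

The bracket in r_4 is then at most 3(1 − y)/(3 − y) − y/2, which is less than 0.764. Consequently,

$$(2n-4)r_5=\frac4{r_4}+\beta(n-4)>\beta\,[\,2.617(2n-3)+n-4\,].$$

This gives r_5 > 3.21β for n = 5 and r_5 > 3.11β for n ≥ 6. It follows that $(2n-5)r_5^2>5.02$ for n = 5. For n ≥ 6, where (2n − 5)/(n − 1) ≥ 7/5, it follows that $(2n-5)r_5^2>5.28$.

On the other hand, Eqs. (7) and (8) with g_5 ≥ 0 give (2n − 5)r_5 ≤ (2n − 5)r_6 ≤ 5/r_5. This is a contradiction.

*Step 4: n = m = 2, 3, 4.* Equation (6) is solved for these inputs in Section A of the Supplementary Materials, giving the remaining rows. ∎

The ensembles can be very simple. The following examples have constant total intensity and can be checked by inserting Eq. (2) into Eq. (3). Opposite phases are equally likely.

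- **|1,1⟩, any allowed T.** Use equal intensities and θ = ±θ_0, with sin²θ_0 = (1 − 2D²)/(1 − D²). At T = 1/2, this gives the known phases ±π/2.
- **|2,1⟩, T = 1/2.** Use I_a : I_b = 2 : 1 and θ = ±π/3. Then P = Q = (3,1,1,3)/8.
- **|2,2⟩, T = 2/3.** Use equal intensities, with θ = 0 with probability 8/33 and θ = ±arcsin√(33/40) otherwise. Then P = Q = (8,4,3,4,8)/27.
- **|3,2⟩, T = 1/2.** Use equal intensities, with θ = 0 with probability 2/5 and θ = ±π/2 otherwise. Then P = Q = (5,1,2,2,1,5)/16.

To measure the failure outside the table, define the least total variation error

$$\Delta(n,m,T)=\min_\mu\ \frac12\sum_{k=0}^N|P_k-Q_k|.\tag{9}$$

**Theorem 2.** *Fix 0 < T < 1, and take a sequence of inputs with N → ∞ and (n − m)/N → η_0 ∈ (−1,1). Then*

$$\Delta(n,m,T)\to\begin{cases}1/2,&\text{if }T=1/2\text{ and }n=m\text{ along the sequence},\\[2pt] 1/\pi,&\text{if }T\ne1/2,\text{ or }n\ne m\text{ along the sequence}.\end{cases}\tag{10}$$

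*In both cases, the limit is attained by fields with intensity ratio n : m and a uniformly random relative phase.*

The proof is in Section B of the Supplementary Materials. The quantum distribution is a smooth envelope times 1 + cos Θ_k, where Θ_k changes by a finite amount from one k to the next. Every wave model is smooth over about √N values of k and cannot follow this oscillation. The remaining error is half the mean of |cos Θ|, which is 1/π.

**Discussion**

Theorem 1 shows that a definite phase relation can reproduce more than two-photon bunching. It also shows that the balanced BS is not always the favorable case. The inputs |2,2⟩, |3,3⟩, and |4,4⟩ have exact wave models only on unbalanced splitters. In any listed setting, the counting distribution alone cannot certify nonclassical light. This does not make the input state classical, because a second interference measurement can still distinguish it from the ensemble [2].

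For every unlisted setting with both ports occupied, one of the matrices in Eq. (6) has a negative eigenvalue. Its eigenvector gives a linear inequality on coincidence rates that every wave model obeys and the photons violate. No assumption of independent sources or random phases is needed. Unequal detector efficiencies multiply q_k by a geometric factor, which preserves the positivity conditions and hence the table.

The same criterion covers a delayed photon pair with squared overlap V. In that case, P_1 = T² + R² − 2TRV and P_0 = P_2. Equation (6) requires P_1 ≤ 1/2, or D² ≤ V/(1 + V). Thus, the whole dip, including its wings at V → 0, has exact wave models only on a balanced BS.

Theorem 2 shows that the random-phase model of ref. [10] is asymptotically optimal among all classical ensembles. Phase engineering removes the entire error for two photons on a balanced BS, but its benefit vanishes at large photon numbers. On that BS, a difference of one photon between the inputs already changes the limiting error from 1/2 to 1/π.

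These results assume detection rates linear in the intensity, so the threshold model of ref. [8] lies outside them. Multiport interferometers, partial distinguishability of more than two photons, and the limiting error for |η_0| = 1 are not treated.

**Conclusion**

The coherence interpretation of the HOM effect was extended to all photon-number inputs on an arbitrary BS. Exact wave models exist for six inputs with both ports occupied, at the splitting ratios derived above, and for none with more than eight photons. At large photon numbers and a fixed input ratio, the best wave model has a total variation error tending to 1/π, or to 1/2 for balanced twin interference.

**Supplementary Materials**

**A. The inputs |2,2⟩, |3,3⟩, and |4,4⟩**

Put B = β², so that $T=\frac12\big[1+\sqrt{B/(4+B)}\big]$. For n = m, $G=(1+\beta s-s^2)^n$ and $q_{N-k}=q_k$. Each Hankel matrix therefore splits into blocks that are even and odd under index reversal. Write (q_0, q_1, q_2, q_3, q_4) = (1, u, v, w, z) as far as needed, where u = B/4. All decimals below are rounded values of the displayed formulas.

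*Input |2,2⟩.* Here v = (2 − B)²/36, and a_2 < 0 requires B < 2. The odd block of H_0 is 1 − v > 0. The other blocks are positive semidefinite exactly when

$$u-v\ge0,\qquad (1+v)v-2u^2\ge0.\tag{S1}$$

On 0 < B < 2, the first expression increases and vanishes at B = (13 − 3√17)/2. The second decreases and changes sign between 0.651 and 0.652. The allowed set is the interval between these roots.

*Input |3,3⟩.* Here v = (1 − B)²/25 and w = B(6 − B)²/400, and a_2 < 0 requires B < 1. On this range, u and w increase, v decreases, and the odd block u − w of H_1 is positive. The even block of H_1 and the odd block of H_0 are positive semidefinite exactly when

$$F_1=(u+w)w-2v^2\ge0,\qquad F_2=(1-w)(v-w)-(u-v)^2\ge0.\tag{S2}$$

F_1 increases, with F_1(0.210) ≈ −1.3×10⁻⁵ and F_1(0.211) ≈ 4.9×10⁻⁶. For B ≥ 0.21, we have u > v, so F_2 decreases while v ≥ w and is negative afterwards. Its values are F_2(0.251) ≈ 4.0×10⁻⁵ and F_2(0.252) ≈ −1.2×10⁻⁴.

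Between the two roots, the even block of H_0 is positive, because (1 + w)(v + w) > 0.039 and (u + v)² < 0.008. The allowed set is therefore this interval.

*Input |4,4⟩.* Here

$$v=\frac{(2-3B)^2}{196},\qquad w=\frac{B(3-B)^2}{196},\qquad z=\frac{(6-12B+B^2)^2}{4900}.$$

The signs a_2 < 0 < a_4 require B < 6 − √30. On this range, u and w increase while v and z decrease. The necessary condition w² ≤ vz fails at B = 0.16. Hence, B < 0.16, and there v > w.

The blocks of H_1 are

$$\begin{bmatrix}u\pm z&v\pm w\\v\pm w&w\pm z\end{bmatrix},$$

and those of H_0 are

$$\begin{bmatrix}1-z&u-w\\u-w&v-z\end{bmatrix},\qquad \begin{bmatrix}1+z&u+w&\sqrt2v\\u+w&v+z&\sqrt2w\\\sqrt2v&\sqrt2w&z\end{bmatrix}.$$

The Schur complement of 1 + z in the last block has diagonal entries X and Z and off-diagonal entry √2Y, where

$$X=v+z-\frac{(u+w)^2}{1+z},\qquad Y=w-\frac{v(u+w)}{1+z},\qquad Z=z-\frac{2v^2}{1+z}.$$

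The decisive conditions are

$$F_3=(u-z)(w-z)-(v-w)^2\ge0,\qquad F_4=XZ-2Y^2\ge0.\tag{S3}$$

The odd block of H_1 has increasing diagonal entries and a decreasing positive off-diagonal entry. Its diagonal is positive at B = 0.135, while F_3(0.135) ≈ −2.8×10⁻⁶ and F_3(0.136) ≈ 6.6×10⁻⁷. It is therefore positive semidefinite exactly from the root B ≈ 0.1358 upwards.

On [0.135, 0.16], the quantities X, Y, and Z are positive, and

$$v<0.013,\quad u+w<0.047,\quad -0.05<v'<0,\quad 0.036<w'<0.038,\quad -0.022<z'<-0.019 .$$

These bounds give X′ < 0, Z′ < −0.016, and Y′ > 0.03. Thus, F_4 decreases. Since F_4(0.136) ≈ 1.3×10⁻⁶ and F_4(0.137) ≈ −9.2×10⁻⁸, the even block of H_0 is positive semidefinite exactly up to the root B ≈ 0.1369.

The other two blocks are positive throughout [0.135, 0.137], because

$$(u+z)(w+z)>3.59\times10^{-4}>(v+w)^2,\qquad (1-z)(v-z)>0.008>(u-w)^2 .$$

The allowed set is the interval between the two roots, and it contains B = 0.136.

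**B. Proof of Theorem 2**

Put δ = n − m, η = δ/(N + 1), h = 2/(N + 1), and ξ_k = (2k − N)/(N + 1). Let

$$p(\xi)=\frac1{\pi\sqrt{(1-D^2)(1-\eta_0^2)-(\xi-D\eta_0)^2}}$$

on the open interval J ⊂ (−1,1) where the radicand is positive. This is the density of Eq. (2) for imbalance η_0 and uniform θ. Below, K is a fixed compact subinterval of J, and all error bounds are uniform for ξ_k ∈ K and large N.

*1. Weak limit.* In the input number basis, $(\hat n_c-\hat n_d)/(N+1)$ is tridiagonal. On any fixed number of states around |n,m⟩, its diagonal entries tend to Dη_0. The moduli of its off-diagonal entries tend to $\frac12\sqrt{(1-D^2)(1-\eta_0^2)}$. Hence, all its moments tend to those of p, and the distribution of ξ_k under P converges weakly to p.

*2. Oscillations.* The form of Eq. (S6) below is known from semiclassical analysis [10-12,17]. We derive it with the error control needed here.

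Let ψ_k be real and proportional to $\binom Nk^{1/2}a_k$, with $\psi_k^2=P_k$. With $C(\xi)=\sqrt{1-\xi^2}$, Eq. (5) is exactly

$$C(\xi_k+\tfrac h2)\psi_{k+1}+C(\xi_k-\tfrac h2)\psi_{k-1}=2C(\xi_k)\cos\kappa(\xi_k)\,\psi_k,\qquad \cos\kappa=\frac{\eta-D\xi}{\sqrt{(1-D^2)(1-\xi^2)}}.\tag{S4}$$

Moreover,

$$(1-D^2)C^2\sin^2\kappa=(1-D^2)(1-\eta^2)-(\xi-D\eta)^2 .$$

Thus, κ is smooth and stays away from 0 and π on K.

Define $\chi_k=A(\xi_k)e^{iS(\xi_k)/h}$, where S′ = κ and $A=(C\sin\kappa)^{-1/2}$. Insert χ in place of ψ in Eq. (S4). The zeroth-order terms cancel, and the first-order term is

$$ih\chi_k\,[\,C'\sin\kappa+2C(A'/A)\sin\kappa+C\kappa'\cos\kappa\,]=0 .$$

The residual is therefore O(h²). It follows that the Wronskian

$$W_k=C(\xi_k+\tfrac h2)(\psi_{k+1}\chi_k-\psi_k\chi_{k+1})$$

satisfies $W_k-W_{k-1}=O(h^2|\psi_k|)$. Since $\sum|\psi_k|\le\sqrt{N+1}$, we have $W_k=W+O(h^{3/2})$ with W independent of k. Also, $\mathrm{Im}(W_k\bar\chi_k)=-\psi_k(1+O(h))$. Squaring gives

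$$P_k=\tfrac12|W|^2A(\xi_k)^2(1+\cos\Theta_k)+O(h|W|^2+h^{3/2}|W|+h^3),$$

where $\Theta_k=2S(\xi_k)/h+\varphi_N$ and φ_N does not depend on k.

We will use summation by parts. For a nonzero integer l, put $U_k=(e^{il(\Theta_{k+1}-\Theta_k)}-1)^{-1}$. Then

$$\Big|\sum_kf_ke^{il\Theta_k}\Big|\le\sum_k|f_kU_k-f_{k-1}U_{k-1}|\le\mathrm{const}\sum_k\big(|f_k-f_{k-1}|+h|f_k|\big).\tag{S5}$$

The second inequality holds if $e^{2il\kappa}$ stays away from 1 on the support of f, since then U_k = O(1) and $U_k-U_{k-1}=O(h)$. For l = 1, this is true on all of K.

Now sum P_k against a smooth nonnegative function supported in K. By Eq. (S5), the cosine contributes only O(|W|²), while the leading term has order |W|²/h. Hence, |W|² = O(h). Since A² tends to a multiple of p, the weak limit fixes the constant:

$$P_k=h\,p(\xi_k)(1+\cos\Theta_k)+o(h).\tag{S6}$$

*3. Wave models are smooth.* Each binomial distribution is unimodal in k. Its value at k is largest for x = k/N, where it is $O(N^{-1/2})$ on K by Stirling's formula. Averaging over μ gives, uniformly over all wave models,

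$$\sum_{\xi_k\in K}|Q_{k+1}-Q_k|=O(N^{-1/2}).\tag{S7}$$

Let Q⁰ be the random-phase model. As a function of x, $(N+1)\binom Nkx^k(1-x)^{N-k}$ is a probability density that concentrates at k/N with exponentially small tails. The density of 2x − 1 in this model converges uniformly to p near K. Therefore,

$$Q^0_k=h\,p(\xi_k)+o(h).\tag{S8}$$

*4. Phase averaging.* Let ζ be smooth and compactly supported in J, with 0 ≤ ζ ≤ 1 and ∫(1 − ζ)p ≤ ε. Choose K to contain its support. In the second case of Eq. (10), we claim that every fixed integer l ≠ 0 satisfies

$$\limsup\Big|h\sum_k\zeta(\xi_k)p(\xi_k)e^{il\Theta_k}\Big|\le\varepsilon.\tag{S9}$$

Suppose first that (D, η_0) ≠ (0,0). By Eq. (S4), the limiting κ takes each value at most twice, so $e^{2il\kappa}=1$ at only finitely many points. Small neighborhoods of these points contribute arbitrarily little. The rest of the sum is O(h) by Eq. (S5).

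Suppose next that D = η_0 = 0 and δ ≠ 0. Then κ → π/2, so Eq. (S5) handles odd l. For even l, write

$$\Theta_k=\pi k-\delta\Lambda(\xi_k)+\varphi'_N,\qquad \Lambda(\xi)=\frac1\eta\int_0^\xi\arcsin\frac{\eta}{\sqrt{1-t^2}}\,dt .$$

Here Λ tends to arcsin ξ on K, together with its derivatives. Passing to subsequences leaves two possibilities.

If δ is constant, the modulus of the sum tends to $|\int\zeta p\,e^{-il\delta\arcsin\xi}d\xi|$. Without ζ, this integral is $\pi^{-1}\int_{-\pi/2}^{\pi/2}e^{-il\delta\vartheta}d\vartheta$, which vanishes because lδ is even and nonzero. This gives Eq. (S9).

If |δ| → ∞, then δh → 0, U_k = O(1/(|δ|h)), and $U_k-U_{k-1}=O(1/|\delta|)$. The first inequality of Eq. (S5) bounds the sum by O(1/|δ|). This proves the claim.

*5. The limit 1/π.* By Eqs. (S6) and (S8) and weak convergence,

$$\sum_k|P_k-Q^0_k|\le h\sum_k\zeta(\xi_k)p(\xi_k)|\cos\Theta_k|+2\varepsilon+o(1).$$

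Approximate |cos Θ| uniformly by a trigonometric polynomial, apply Eq. (S9), and let ε → 0. Refining the approximation bounds the limsup by the mean of |cos Θ|, which is 2/π. Hence, limsup Δ ≤ 1/π.

For the lower bound, let t(Θ) be a Fejér mean of sgn cos Θ. It satisfies |t| ≤ 1 and contains finitely many harmonics l, all odd. Choose ζ to vanish also near the finitely many points where the limiting $e^{2il\kappa}$ equals 1 for one of these l. There are no such points if D = η_0 = 0.

By Eqs. (S5) and (S7), $\sum_k\zeta(\xi_k)t(\Theta_k)Q_k=O(N^{-1/2})$, uniformly in μ. By Eqs. (S6) and (S9),

$$\sum_k|P_k-Q_k|\ge\sum_k\zeta(\xi_k)t(\Theta_k)(P_k-Q_k)\ge\frac1{2\pi}\int_0^{2\pi}t(\Theta)\cos\Theta\,d\Theta-O(\varepsilon)-o(1),$$

where the constant in O(ε) depends only on t. Let N → ∞, then ε → 0, and then let the order of the Fejér mean grow. The right side tends to 2/π, so liminf Δ ≥ 1/π.

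*6. The limit 1/2.* If T = 1/2 and n = m, then $G=(1-s^2)^n$, so P_k vanishes for odd k. Also, κ = π/2 exactly, and Eq. (S6) becomes $P_k=hp(\xi_k)(1+(-1)^k)+o(h)$. With Eq. (S8), this gives $\sum|P_k-Q^0_k|\to1$.

Conversely, $\sum\zeta(\xi_k)(-1)^kP_k\to\int\zeta p\ge1-\varepsilon$. By Eq. (S7), the same sum with Q tends to zero uniformly in μ. Hence, Δ → 1/2. ∎
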